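\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Exact finite-size criterion for the Mott insulator of one-dimensional bosons in periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present exact inequalities for one-dimensional bosons with contact repulsion in a periodic potential. They hold in continuous space at zero temperature, for any interaction strength and lattice depth. Our aim is to decide from a single finite ring whether the infinite system is a Mott insulator. For one atom per site, we prove that the Mott gap $\Delta$ of the infinite system and the charge gap $\Delta_M$ of a ring of $M$ sites obey $\Delta_M-2E_R/M\le\Delta\le\Delta_M+2E_R/(3M)$, where $E_R$ is the recoil energy. The system is thus a Mott insulator if and only if $\Delta_M>2E_R/M$ for some $M$, and this threshold is optimal. In the insulator the excitation spectrum is gapped and the superfluid fraction vanishes faster than any power of the length. The critical depth is finite for every repulsion, and we bound it explicitly at weak and strong coupling. At noninteger filling there is no Mott gap, and the Luttinger parameter obtained from the superfluid fraction and the compressibility is at least 1 on every ring.
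\end{abstract}

\maketitle

\section{Introduction}

A periodic potential can turn a one-dimensional (1D) Bose fluid into an insulator even when it is very shallow. The accepted description is Luttinger liquid (LL) theory~\cite{Haldane}, reviewed in Ref.~\cite{Cazalilla}. At commensurate filling it predicts that superfluidity survives up to a finite depth if the Luttinger parameter satisfies $K>2$, and that any lattice opens a Mott gap if $K<2$~\cite{Buchler}.

The transition has been observed in ultracold gases~\cite{Haller,Boeris} and located by quantum Monte Carlo calculations for contact interactions~\cite{Boeris,Astra16}. D\v{z}elalija and Vranje\v{s} Marki\'c~\cite{DVM} simulated $^4$He in a periodic potential and found critical depths close to those of the contact gas with the same $K$. These calculations infer the phase of the infinite system from the length dependence of finite-ring data, either directly or through renormalization-group equations. The error of that step is not rigorously controlled. In several cases of Ref.~\cite{DVM} the available lengths left the phase undecided.

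Rigorous results cover limiting cases. The impenetrable gas maps to free fermions~\cite{Girardeau}, and its Mott gap is the band gap~\cite{LinWu}. For tight-binding bosons, Mott phases have been proved at small hopping~\cite{Aizenman,Fernandez}, and the same was recently done for the Hubbard model~\cite{Grover}. Criteria that deduce a gap from one finite system are known for frustration-free spin chains~\cite{Knabe,Gosset}. A recent proof of the Haldane gap uses a criterion based on repeated doubling of the length and inverse temperature~\cite{OpenAI}. For the continuum gas at finite coupling, we know of no such criterion and of no proof that a Mott phase exists.

Here we obtain both for contact repulsion, the model of Refs.~\cite{Haller,Boeris,Astra16} and the reference system of Ref.~\cite{DVM}. Three ground-state energies of one ring determine the Mott gap of the infinite system, with an explicit error that is independent of the coupling and the depth. We also relate the gap to the superfluid fraction, and treat noncommensurate filling, a case left open in Ref.~\cite{DVM}. No LL assumption is made. The results concern zero temperature and do not cover the helium interaction potential.

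Section II defines the model and proves four inequalities by a two-replica method. Section III derives their consequences, and Sec.~IV gives our conclusions.

\section{Model and methods}

We consider $N$ bosons of mass $m$ on a ring of length $L=Ma_0$, with
\begin{equation}
\hat H=-\lambda\sum_{i=1}^N\partial_i^2+g\sum_{i<j}\delta(x_i-x_j)+\sum_{i=1}^NV(x_i),
\end{equation}
where $\lambda=\hbar^2/2m$ and $0<g\le\infty$. The potential $V$ is any bounded real function of period $a_0$. We write $\nu=N/M$ for the filling, $\rho_0=N/L$ for the density, and $E_R=\lambda\pi^2/a_0^2$. The Hamiltonian is defined by its quadratic form $h$ on symmetric functions with square-integrable gradient. For $g=\infty$ these functions must vanish at contact.

A twist $\phi$ means that the wave function acquires a factor $e^{i\phi}$ when one particle goes around the ring. Let $E_M(N,\phi)\le E^*_M(N,\phi)$ be the two lowest eigenvalues, counted with multiplicity. They are even in $\phi$. We omit $\phi$ when it is zero and set $E_M(0)=0$. The finite-ring chemical potentials and charge gap are
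\begin{equation}
\mu_M^\pm=\pm[E_M(N\pm1)-E_M(N)],\qquad \Delta_M=\mu_M^+-\mu_M^- .
\end{equation}

For $M\to\infty$ and $N/M\to\nu$, $E_M(N)/M$ tends to a convex function $\varepsilon(\nu)$. This follows from the standard argument~\cite{Robinson}: hard-wall energies are subadditive and lie above ring energies, while smooth cutoffs unroll a ring state into a hard-wall state with $O(\sqrt M)$ extra sites at a cost $O(1)$. Let $\mu^\pm$ be the right and left derivatives of $\varepsilon$ at $\nu$. The Mott gap $\Delta=\mu^+-\mu^-$ is the width of the density plateau, and we call the system a Mott insulator if $\Delta>0$.

The untwisted ground state $\Psi_0$ is unique and nonnegative. We write $\langle\cdot\rangle$ for averages over $\Psi_0^2$. For any Lipschitz function $F$, periodic or twisted and not necessarily symmetric, integration by parts gives
\begin{equation}
h[F\Psi_0]=E_M(N)\langle|F|^2\rangle+\lambda\langle|\nabla F|^2\rangle .
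\label{gs}
\end{equation}
The superfluid fraction $f_M=\rho_s/\rho_0$ is
\begin{equation}
f_M=\frac{L^2}{N}\inf_S\,\langle|\nabla S|^2\rangle ,
\label{fs}
\end{equation}
where $S$ is real, symmetric and Lipschitz, and increases by 1 when any $x_i$ increases by $L$. This is Leggett's variational expression~\cite{Leggett} with an arbitrary many-body phase. The minimization reproduces second-order perturbation theory in $\phi$, so $f_M$ is the usual response to a twist, which diffusion Monte Carlo obtains from the motion of the center of mass~\cite{Zhang}. The choice $S=\sum_ix_i/L$ shows that $f_M\le1$. Taking $F=e^{i\phi S}$ in Eq.~(\ref{gs}) gives, for every $\phi$,
\begin{equation}
E_M(N,\phi)\le E_M(N)+\frac{\phi^2}{\pi^2}\,\frac{\nu E_R}{M}f_M .
\label{twist}
\end{equation}

Our results rest on the following inequalities.

\medskip\noindent\textbf{Proposition.} \textit{For all $M,N\ge1$, all $\phi$, and $N'\in\{N-1,N,N+1\}$,}
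\begin{align}
E_M(N+1)+E_M(N-1)&\ge2E_M(N),\label{conv}\\
E_M(N,\phi)+E_M^*(N,\phi)&\ge E_M(N+1)+E_M(N-1),\label{two}\\
E_{2M}(N+N')&\ge E_M(N)+E_M(N'),\label{low}\\
E_{2M}(2N)&\le2E_M(N,\pi/2).\label{upp}
\end{align}

The proof uses two replicas of the gas in a rotated basis. Duplicating and rotating variables is a classical device for correlation inequalities~\cite{Ginibre}, and a similar basis was used in a Perron-Frobenius argument for spin-1 lattice bosons~\cite{Katsura}. Here we apply the rotation to the boundary conditions as well, which lets us compare rings of different lengths.

\medskip\noindent\textit{Two replicas.} Consider $P$ bosons with an internal label $\up,\dn$, in which only equal labels interact. A state is a function $\Phi(x_1,\dots,x_P)\in(\mathbb C^2)^{\otimes P}$ that is symmetric under simultaneous permutations of positions and labels. Its energy is
\begin{equation}
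Q[\Phi]=\int_{[0,L]^P}\Big(\lambda|\nabla\Phi|^2+\sum_iV(x_i)|\Phi|^2\Big)
+g\sum_{i<j}\int_{x_i=x_j}\big(|\Phi_{\up\up}|^2+|\Phi_{\dn\dn}|^2\big).
\end{equation}
The subscripts are the labels of particles $i$ and $j$, and the other labels are summed over. As boundary condition, a $2\times2$ unitary matrix $G$ acts on the label of any particle that goes around the ring. Let $\mathcal E_P(G)$ be the lowest energy.

If $G=\mathrm{diag}(e^{i\phi},e^{i\phi'})$, the sector with fixed $(N_\up,N_\dn)$ consists of two independent gases with twists $\phi$ and $\phi'$. We write $R=\mathrm{diag}(i,-i)$ for the twists $\pm\pi/2$.

If $G$ is the exchange $X$ of $\up$ and $\dn$, we identify $(x,\up)$ with $x$ and $(x,\dn)$ with $x+L$. The system is then a single gas on a ring of length $2L$, so
\begin{equation}
\mathcal E_P(X)=E_{2M}(P).
\label{cover}
\end{equation}

Now introduce the basis $|1\rangle,|2\rangle$ through
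\begin{equation}
|{\up}\rangle=(|1\rangle+i|2\rangle)/\sqrt2,\qquad |{\dn}\rangle=(|1\rangle-i|2\rangle)/\sqrt2 .
\end{equation}
In this basis
\begin{equation}
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
R=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y\equiv\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{mat}
\end{equation}
Bose symmetry gives $\Phi_{12}=\Phi_{21}$ at $x_i=x_j$. The interaction density is therefore
\begin{equation}
|\Phi_{\up\up}|^2+|\Phi_{\dn\dn}|^2=\tfrac12|\Phi_{11}-\Phi_{22}|^2+2|\Phi_{12}|^2 .
\label{int}
\end{equation}
This step requires the zero range of the interaction.

Let $\tilde\Phi$ be obtained by replacing each component of $\Phi$ in the new basis by its modulus. It is symmetric and has the same norm and external potential energy. Its kinetic energy is no larger, since $|\nabla|z||\le|\nabla z|$. Expression (\ref{int}) is no larger either, since $||z|-|z'||\le|z-z'|$; for $g=\infty$ it remains zero. Hence
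\begin{equation}
Q[\tilde\Phi]\le Q[\Phi].
\label{mod}
\end{equation}
If $G$ has one nonzero entry per row in the new basis, the boundary matrix of $\tilde\Phi$ is obtained by taking the moduli of the entries of $G$. Thus $e^{i\phi}I$ and $X$ become the identity $I$, while $R$ becomes $Y$.

\medskip\noindent\textit{Proof of Eq.~(\ref{conv}).} Take $P=2N$ and $G=I$. It suffices to show that the sector $(N,N)$ contains a ground state. Suppose that a ground state $\Phi$ lies in the sector $(N+p,N-p)$ with $p\ne0$. Then $\Phi'=\Phi+X^{\otimes P}\Phi$ is a nonzero ground state, and each of its nonzero components has an even number of labels 2. By Eq.~(\ref{mod}), $\tilde\Phi'$ is a nonnegative ground state with the same property.

Let $\Omega$ be the position-independent vector obtained by symmetrizing the $N$th tensor power of
\[
|11\rangle+|22\rangle=|{\up\dn}\rangle+|{\dn\up}\rangle .
\]
It lies in the sector $(N,N)$, and all its components with an even number of labels 2 are strictly positive. Its overlap with $\tilde\Phi'$ is therefore positive. The projection of $\tilde\Phi'$ on the sector $(N,N)$ is thus nonzero, and it is a ground state.

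\medskip\noindent\textit{Proof of Eq.~(\ref{two}).} Let $\Psi,\Psi'$ be orthonormal eigenstates for the two lowest eigenvalues at twist $\phi$. In the sector $(N,N)$ with $G=e^{i\phi}I$, take
\[
\Phi=(\Psi\otimes\Psi'-\Psi'\otimes\Psi)/\sqrt2 .
\]
Its energy is the left side of Eq.~(\ref{two}). Since $X^{\otimes P}\Phi=-\Phi$, each nonzero component has an odd number of labels 2, and hence an odd number of labels 1. On such vectors Eq.~(\ref{mat}) gives $R^{\otimes P}=-Y^{\otimes P}$.

On the sector $(N+p,N-p)$ we have $R^{\otimes P}=(-1)^p$. Therefore $R^{\otimes P}\Phi=\Phi$ and $Y^{\otimes P}\Phi=-\Phi$. Taking moduli gives $Y^{\otimes P}\tilde\Phi=\tilde\Phi$, so $R^{\otimes P}\tilde\Phi=-\tilde\Phi$. The untwisted state $\tilde\Phi$ thus contains only sectors with odd $p$. By Eq.~(\ref{conv}), the lowest energy in these sectors is $E_M(N+1)+E_M(N-1)$. Equation (\ref{mod}) completes the proof.

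\medskip\noindent\textit{Proof of Eq.~(\ref{low}).} Equations (\ref{cover}) and (\ref{mod}) give $E_{2M}(P)=\mathcal E_P(X)\ge\mathcal E_P(I)$. By Eq.~(\ref{conv}), $\mathcal E_P(I)$ is attained by dividing the $P=N+N'$ particles as evenly as possible between the replicas.

\medskip\noindent\textit{Proof of Eq.~(\ref{upp}).} Equation (\ref{mod}) gives
\[
2E_M(N,\pi/2)\ge\mathcal E_{2N}(R)\ge\mathcal E_{2N}(Y).
\]
Now $Y|{\up}\rangle=i|{\dn}\rangle$ and $Y|{\dn}\rangle=-i|{\up}\rangle$. Absorbing the factor $i$ into $|{\dn}\rangle$ turns $Y$ into $X$ and leaves $Q$ unchanged. Hence $\mathcal E_{2N}(Y)=E_{2M}(2N)$. \hfill$\square$

\section{Results}

\subsection{Uniform system}

The uniform gas fixes the scale against which $\Delta_M$ should be measured. Its Luttinger parameter obeys $K^2=\pi^2\hbar^2\rho_0/(m\,\partial\mu/\partial\rho_0)$~\cite{Cazalilla}. On a ring, $\partial\mu/\partial\rho_0$ is replaced by $L\Delta_M$, which leads to the definition
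\begin{equation}
K_M=\left(\frac{2\nu E_R}{M\Delta_M}\right)^{1/2}\in(0,\infty].
\label{KM}
\end{equation}
We keep this definition when the lattice is present. The Luttinger parameter that includes the reduced superfluid density, as in Ref.~\cite{Boeris}, is then $\sqrt{f_M}\,K_M$.

For $V=0$ and $g=\infty$, the fermion mapping~\cite{Girardeau} gives, for $|\phi|\le\pi$,
\begin{equation}
E_M(N,\phi)=\frac{E_RN}{M^2}\left(\frac{N^2-1}{3}+\frac{\phi^2}{\pi^2}\right),
\label{TG}
\end{equation}
with a twofold degeneracy at $\phi=\pi$. Thus $f_M=K_M=1$, $\varepsilon=E_R\nu^3/3$, and $\Delta=0$. Equation (\ref{upp}) is an equality for this gas, and so is Eq.~(\ref{two}) at $\phi=\pi$. We use this case below to show that our main constants are optimal.

\subsection{Periodic external potential}

We first compare one finite ring with the infinite system. At fixed filling $\nu=N/M$, define
\begin{equation}
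\bar f_M=\sum_{k\ge0}2^{-k-1}f_{2^kM}\le1 .
\end{equation}

\noindent\textbf{Theorem 1.} \textit{For all $M,N\ge1$,}
\begin{gather}
0\le\varepsilon(\nu)-\frac{E_M(N)}{M}\le\frac{\nu E_R}{3M^2},\label{energy}\\
\Delta_M-\frac{2\nu E_R}{M}\bar f_M\;\le\;\Delta\;\le\;\Delta_M+\frac{2\nu E_R}{3M}.\label{gap}
\end{gather}
\textit{In particular, the infinite system at filling $\nu$ is a Mott insulator if and only if $K_M<1$ for at least one ring with that filling. For such a ring, $\Delta\ge(1-K_M^2)\Delta_M$.}

\medskip\noindent\textit{Proof.} Let $D_M=E_{2M}(2N)-2E_M(N)$. Equations (\ref{twist}), (\ref{low}) and (\ref{upp}) give
\begin{equation}
0\le D_M\le\frac{\nu E_R}{2M}f_M .
\label{D}
\end{equation}
Repeated doubling yields
\[
\varepsilon(\nu)-\frac{E_M(N)}{M}=\sum_{k\ge0}\frac{D_{2^kM}}{2^{k+1}M}.
\]
The $k$th term lies between 0 and $4^{-k}\nu E_R/(4M^2)$, which proves Eq.~(\ref{energy}).

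By Eq.~(\ref{conv}), $\mu_M^+\le[E_M(N+j)-E_M(N)]/j$ for $j\ge1$. Let $M\to\infty$ with $N/M\to\nu$ and $j/M\to\delta$, and then let $\delta\to0$. With the corresponding argument for holes, this gives
\begin{equation}
\mu^-\le\liminf\mu_M^-\le\limsup\mu_M^+\le\mu^+ .
\label{limits}
\end{equation}
Equation (\ref{low}) with $N'=N\pm1$ gives
\[
\mu_{2M}^+\ge\mu_M^+-D_M,\qquad \mu_{2M}^-\le\mu_M^-+D_M .
\]
We iterate these inequalities and use Eqs.~(\ref{D}) and (\ref{limits}) to obtain
\begin{equation}
\mu^+\ge\mu_M^+-\frac{\nu E_R}{M}\bar f_M,\qquad
\mu^-\le\mu_M^-+\frac{\nu E_R}{M}\bar f_M .
\label{inner}
\end{equation}
In the other direction, convexity of $\varepsilon$ and Eq.~(\ref{energy}) give
\begin{equation}
\begin{aligned}
\mu^+&\le M[\varepsilon(\nu+1/M)-\varepsilon(\nu)]\le\mu_M^++\frac{(N+1)E_R}{3M^2},\\
\mu^-&\ge M[\varepsilon(\nu)-\varepsilon(\nu-1/M)]\ge\mu_M^--\frac{(N-1)E_R}{3M^2}.
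\end{aligned}
\label{outer}
\end{equation}
Subtraction proves Eq.~(\ref{gap}). Since $\bar f_M\le1$, $K_M<1$ implies $\Delta\ge(1-K_M^2)\Delta_M>0$. Conversely, if $\Delta>0$ then $\Delta_M\to\Delta$, so $K_M\to0$. \hfill$\square$

\medskip
The gas of Eq.~(\ref{TG}) saturates the upper bound in Eq.~(\ref{energy}) and the lower bound in Eq.~(\ref{gap}). The threshold $K_M=1$ therefore cannot be raised. The upper bound in Eq.~(\ref{energy}) equals the finite-size energy of conformal field theory~\cite{Blote} evaluated at the free Fermi velocity, but it holds for every ring.

Equations (\ref{inner}) and (\ref{outer}) locate each edge of the Mott lobe. At unit filling, the energies of 99, 100 and 101 atoms on 100 sites confine $\Delta$ to an interval narrower than $0.027E_R$, however close the system is to the transition. The errors are uniform in $g$ and $V$, and finite-ring eigenvalues are continuous in the depth and in $g\in(0,\infty]$~\cite{Kato}. Hence $\mu^\pm$ and $\Delta$ are jointly continuous in these parameters, and the gap cannot open with a jump.

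We next connect the gap to the superfluid fraction, whose length dependence was the signal of the transition in Ref.~\cite{DVM}.

\medskip\noindent\textbf{Theorem 2.} \textit{On every ring,}
\begin{equation}
E_M^*(N)-E_M(N)\ge\Delta_M,\qquad f_M\le32\,e^{-1/(3K_M)} .
\label{fup}
\end{equation}
\textit{If $\Delta>0$, the excitation gap is therefore at least $\Delta-2\nu E_R/(3M)$, and $f_M=O(e^{-c\sqrt M})$ with $c>0$. If $\Delta=0$, then $\bar f_M\ge K_M^{-2}$ on every ring.}

\medskip\noindent\textit{Proof.} The first inequality is Eq.~(\ref{two}) at $\phi=0$. For the second we may assume $\Delta_M>0$. We apply the concentration argument of Gromov and Milman~\cite{Gromov} to $\theta=\sum_ix_i/L$, regarded as a point on a circle of length 1. For a real periodic Lipschitz function $u(\theta)$, Eq.~(\ref{gs}) and the first inequality give
\begin{equation}
\langle u^2\rangle-\langle u\rangle^2\le b^2\langle u'^2\rangle,\qquad
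b^2=\frac{\lambda N}{L^2\Delta_M}=\frac{K_M^2}{2\pi^2}.
\label{poinc}
\end{equation}
Some arc of length $1/4$ has probability at least $1/4$. Let $d(\theta)$ be the distance from this arc, and let $p_j$ be the probability that $d>2bj$. Take $u=\min\{1,(d-2bj)_+/(2b)\}$, where $y_+=\max(y,0)$. Since $u$ vanishes on the arc, the Cauchy-Schwarz inequality gives $\langle u\rangle^2\le\frac34\langle u^2\rangle$. Equation (\ref{poinc}) then yields $p_{j+1}\le p_j-p_{j+1}$, so $p_j\le2^{-j}$.

The set $d>1/4$ is thus an arc of length $1/4$ with probability at most $2^{1-1/(8b)}$. In Eq.~(\ref{fs}), choose $S$ to be a function of $\sum_ix_i/L$ with slope 4 on this arc and slope 0 elsewhere. This gives $f_M\le32\cdot2^{-1/(8b)}$. Equation (\ref{fup}) follows because $\sqrt2\,\pi\ln2/8>1/3$. The remaining statements follow from Eqs.~(\ref{KM}) and (\ref{gap}). \hfill$\square$

\medskip
A Mott gap thus always destroys superfluidity. Conversely, if $f_M\to0$ while the compressibility stays bounded, so that $K_M$ is bounded, the system is a Mott insulator.

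We now apply Theorem 1 with $M=1$, where only a two-body problem is involved. Take $V=V_0\sin^2(\pi x/a_0)$ and $\nu=1$, and let $\gamma=mg/(\hbar^2\rho_0)$. Define the critical depth $V_c(\gamma)$ as the smallest $v\ge0$ such that $\Delta>0$ for all $V_0>v$.

\medskip\noindent\textbf{Theorem 3.} \textit{$V_c(\gamma)$ is finite for every $\gamma>0$, and}
\begin{align}
V_c/E_R&\le\left[\tfrac14+o(1)\right]\ln^2(1/\gamma),&&\gamma\to0,\label{weak}\\
V_c/E_R&\le\left[32+o(1)\right]/\sqrt{3\gamma},&&\gamma\to\infty.\label{strong}
\end{align}

\noindent\textit{Proof.} We use units $\lambda=1$ and $a_0=\pi$, so that $E_R=1$ and $g=2\gamma/\pi$. The letters $c,C$ denote positive constants independent of $M$, $\gamma$ and $V_0$. In steps (i) and (ii), $V_0$ exceeds a sufficiently large constant.

(i) \textit{Gap of one site.} Let $\psi$ be the normalized one-particle ground state for $M=1$. Its energy is at most $V_0/2$. The gap above it grows as $2\sqrt{V_0}$~\cite{DLMF}, so it exceeds 1. Write the two-particle ground state as $\Psi_0=\alpha\,\psi\otimes\psi+\chi$, with $\chi\perp\psi\otimes\psi$. Let $t$ be the noninteracting energy of $\chi$ minus $2E_1(1)\|\chi\|^2$. Then, for finite $g$,
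\[
\Delta_1=t+g\int_0^\pi|\Psi_0(x,x)|^2dx,\qquad \|\chi\|^2\le t,\qquad\|\nabla\chi\|^2\le(1+V_0)t .
\]
The Sobolev trace inequality gives $\int|\chi(x,x)|^2dx\le CV_0t$, while $\int\psi^4dx\ge1/\pi$ and $|\alpha|^2\ge1-t$. Hence either $t\ge c/V_0$ or $\int|\Psi_0(x,x)|^2dx\ge1/(4\pi)$. In both cases
\begin{equation}
\Delta_1\ge c\min(\gamma,1/V_0).
\label{site}
\end{equation}

(ii) \textit{Tunneling bound for all $M$.} Put $N=M$ and $\mu=\mu_M^-$. Equation (\ref{conv}) and $V\ge0$ give
\[
0\le\mu\le E_M(2M)/M\le C\sqrt{V_0}.
\]
The last bound comes from placing two disjoint wave packets of width $V_0^{-1/4}$ in each well.

We use an Agmon weight~\cite{Agmon}. Let $w$ be the $\pi$-periodic function given for $|x|\le\pi/2$ by
\[
w(x)=\int_0^{|x|}\big(V(y)-\mu-1\big)_+^{1/2}dy .
\]
Insert $F=e^{w(x_1)}$ in Eq.~(\ref{gs}). On the left, drop the kinetic and interaction energy of particle 1, and bound the energy of the other particles below by $E_M(N-1)$. The result is
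\[
\big\langle e^{2w}(V-\mu-w'^2)\big\rangle\le0,
\]
with all functions evaluated at $x_1$. The factor in parentheses equals 1 where $V>\mu+1$. Elsewhere it is at least $-\mu$, and $w=0$. Therefore $\langle e^{2w}\rangle\le\mu+1$.

In Eq.~(\ref{fs}), take $S=\sum_is(x_i)$ with $s'=e^{2w}/\int_0^Le^{2w}dx$. Let $w_*=w(\pi/2)$. Since $|w'|\le\sqrt{V_0}$, we have $\int_0^\pi e^{2w}dx\ge c\,e^{2w_*}/\sqrt{V_0}$, and so
\[
f_M\le\frac{\pi^2e^{2w_*}(\mu+1)}{\big(\int_0^\pi e^{2w}dx\big)^2}\le CV_0^{3/2}e^{-2w_*}.
\]
To estimate $w_*$, use $(A^2-B^2)_+^{1/2}\ge A-\min(A,B^2/A)$ with $A=\sqrt{V_0}\sin y$ and $B^2=\mu+1$. Splitting the integral of the minimum at $y=V_0^{-1/4}$ gives $w_*\ge\sqrt{V_0}-C\ln V_0$. Hence $f_M\le V_0^Ce^{-2\sqrt{V_0}}$ for all $M$. Equations (\ref{gap}) and (\ref{site}) now yield
\begin{equation}
\Delta\ge c\min(\gamma,1/V_0)-2V_0^Ce^{-2\sqrt{V_0}} .
\end{equation}
This proves that $V_c$ is finite and establishes Eq.~(\ref{weak}). It also provides a constant $V_2$ such that $\Delta>0$ whenever $V_0\ge V_2$ and $\gamma\ge1$.

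(iii) \textit{Shallow lattices.} Put $q=V_0/4$. For one site, the lowest periodic one-particle level is $V_0/2-q^2/2+O(q^3)$. The two lowest antiperiodic levels are $V_0/2+1\pm q-q^2/8+O(q^3)$~\cite{DLMF}. Two impenetrable bosons map to two antiperiodic fermions, so at $\gamma=\infty$
\[
\Delta_1=2+\tfrac34q^2+O(q^3).
\]
At $q=0$ and finite $\gamma$, the two-body solution~\cite{LL} gives $\Delta_1=2k^2$, where $k\in(0,1)$ solves $k\tan(\pi k/2)=\gamma/(2\pi)$. Thus $\Delta_1=2-16/\gamma+O(\gamma^{-2})$.

At $q=0$ the two-body ground state is nondegenerate. By continuity, the gap above it is bounded below uniformly for $\gamma\in[1,\infty]$. Since $V$ is a bounded perturbation, $\Delta_1$ is analytic and uniformly bounded in a fixed disk of complex $q$~\cite{Kato}. By Vitali's theorem, its Taylor coefficients converge as $\gamma\to\infty$ to those of the impenetrable gas. The linear coefficient vanishes because the unperturbed densities are uniform. For each $\eta>0$ there is therefore $V_1>0$ such that, for $V_0\le V_1$ and all large $\gamma$,
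\begin{equation}
\Delta\ge\Delta_1-2\ge\left(\tfrac34-\eta\right)\frac{V_0^2}{16}-\frac{16+\eta}{\gamma}.
\label{shallow}
\end{equation}
On the remaining interval $[V_1,V_2]$, the Mott gap at $\gamma=\infty$ is the first band gap of the Mathieu equation, which is nonzero for every $V_0>0$~\cite{DLMF}. By joint continuity, $\Delta>0$ on this whole interval for large $\gamma$. Equation (\ref{shallow}) with $\eta\to0$ then gives Eq.~(\ref{strong}). \hfill$\square$

\medskip
Equation (\ref{strong}) shows that a lattice of any fixed depth pins the gas at a large but finite coupling. It is weaker than the LL prediction that $V_c=0$ for $\gamma\gtrsim3.5$~\cite{Buchler,Boeris}. It uses only $M=1$, however, and by Theorem 1 larger rings reach every point of the Mott phase.

Finally, we consider noncommensurate filling.

\medskip\noindent\textbf{Theorem 4.} \textit{If $N$ is not a multiple of $M$, then}
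\begin{equation}
f_M\ge\frac{M\Delta_M}{2\nu E_R}=K_M^{-2}.
\label{flow}
\end{equation}
\textit{Moreover, $\Delta=0$ at every noninteger filling.}

\medskip\noindent\textit{Proof.} We combine Eq.~(\ref{two}) with a twist argument of the Lieb-Schultz-Mattis type~\cite{LSM}. Write $S$ in Eq.~(\ref{fs}) as $\sum_ix_i/L$ plus a periodic function. Since $\Psi_0$ is invariant under lattice translations, averaging the periodic part over them cannot increase $\langle|\nabla S|^2\rangle$. We may thus assume that $S$ increases by $\nu$ when all particles are shifted by $a_0$.

The states $e^{\pm i\pi S}\Psi_0$ both have twist $\pi$. Their translation eigenvalues $e^{\pm i\pi\nu}$ differ because $\nu$ is not an integer, so they are orthogonal. The sum of the two lowest eigenvalues is at most the sum of their energies. Taking the infimum over $S$ gives
\[
E_M(N,\pi)+E^*_M(N,\pi)\le2E_M(N)+2\nu E_Rf_M/M ,
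\]
and Eq.~(\ref{two}) proves Eq.~(\ref{flow}).

Now let $n<\nu_1<\nu<\nu_2<n+1$ with $n$ an integer, and let $N_i/M\to\nu_i$. Summing Eq.~(\ref{flow}) over $N$ and using $f_M\le1$ gives
\[
\mu_M^+(N_2)-\mu_M^+(N_1)\le2(n+1)E_R(N_2-N_1)/M .
\]
By Eq.~(\ref{limits}) and convexity, $\Delta(\nu)\le2(n+1)E_R(\nu_2-\nu_1)$. The right side can be made arbitrarily small. \hfill$\square$

\medskip
Equation (\ref{flow}) states that the Luttinger parameter $\sqrt{f_M}\,K_M$ is at least 1. It is an equality for the gas of Eq.~(\ref{TG}), and 1 is also the value that LL theory predicts at the edge of a Mott lobe~\cite{Boeris}. The absence of fractional plateaus has a counterpart in Sheffield's work on classical random surfaces~\cite{Sheffield}.

The same bound gives a rigorous form of the superfluidity induced by vacancies and interstitials, which was studied numerically in Ref.~\cite{Astra17}. Let $I_M$ be the interval of chemical potentials between $\mu_M^+(nM)$ and $\mu_M^-((n+1)M)$. It is divided into subintervals of length $\Delta_M(N)$, with $nM<N<(n+1)M$, on which $N$ minimizes $E_M(N)-\mu N$. Hence
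\begin{equation}
\int_{I_M}\frac{d\mu}{f_M}\le\sum_{N=nM+1}^{(n+1)M-1}\frac{2NE_R}{M^2}\le(2n+1)E_R .
\end{equation}
For any $\eta>0$ and any length, the superfluid fraction is therefore at least $\eta$ on all of $I_M$ except a set of measure at most $(2n+1)E_R\eta$. The limiting length of $I_M$ is a bandwidth at $g=\infty$, so by continuity it is positive for large $g$. We have not proved that it is positive for all parameters.

\section{Conclusion}

For 1D bosons with contact repulsion in a periodic potential, the Mott gap of the infinite system is determined by three ground-state energies of a single ring, up to an explicit error of order $E_R/M$. The resulting criterion, $K_M<1$ for some $M$, is necessary and sufficient, and its threshold is optimal. Its inputs are energies that diffusion Monte Carlo provides, so an insulator can be identified without extrapolation in length. A Mott gap implies an excitation gap and a superfluid fraction that vanishes faster than any power of the length. The critical depth is finite for every repulsion and tends to zero at strong coupling. Noninteger fillings have no Mott gap.

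Two LL predictions at integer filling remain unproved here. One is that a superfluid survives at nonzero depth for $K>2$, and the other is that $V_c$ is exactly zero at finite coupling for $K<2$. Our inequalities also cannot hold unchanged for helium, whose uniform phase reaches $K<1$ at high density~\cite{DVM}. It would be interesting to find the corresponding threshold for interactions of finite range, and to extend the bounds to finite temperature.

\end{document}
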